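\documentclass[10pt,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Srad}{S^{\mathrm{rad}}_{\alpha,p}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[A H\'enon-like equation on the annulus]{A short proof of multiplicity
for a H\'enon-like equation on the annulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Calanchi, Secchi and Terraneo showed that the equation
$-\Delta u=\bigl||x|-2\bigr|^\alpha u^{p-1}$, $1<|x|<3$, has non-radial ground
states for large $\alpha$, and further non-radial solutions for $p$ near
$2^*=2N/(N-2)$. We give an elementary proof, in which a single cut-off
inequality replaces concentration--compactness and the estimates on Sobolev
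extremals. The proof also yields three non-radial solutions for every
$p\in(2,2^*)$, once $\alpha$ is large.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the Dirichlet problem
\begin{equation}\label{eq:P}
\begin{cases}
-\Delta u=\Psi_\alpha u^{p-1}&\text{in $\Omega$},\\
u>0&\text{in $\Omega$},\\
u=0&\text{on $\partial\Omega$},
\end{cases}
\qquad \Psi_\alpha(x)=\bigl||x|-2\bigr|^\alpha,
\end{equation}
on the annulus $\Omega=\{x\in\R^N\mid 1<|x|<3\}$, with $N\geq3$, $\alpha>0$ and
$2<p<2^*=2N/(N-2)$. Its model is the equation $-\Delta u=|x|^\alpha u^{p-1}$ on
the unit ball, introduced by H\'enon \cite{henon}. In both problems the weight
is largest on the boundary.

On the ball, Ni \cite{ni} found radial solutions in a range of exponents that
extends beyond $2^*$. Smets, Su and Willem \cite{ssw} then discovered that the
ground states are not radial when $\alpha$ is large. Their concentration at the
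boundary was described by Cao and Peng \cite{caopeng} as $p\to2^*$, and by
Byeon and Wang \cite{byeonwang} as $\alpha\to\infty$. On an annulus and without
weight, symmetry breaking for $p$ near $2^*$ goes back to Brezis and Nirenberg
\cite{BN}.

Problem \eqref{eq:P} was studied by Calanchi, Secchi and Terraneo \cite{CST},
who obtained the following results on the associated Rayleigh quotient.
\begin{itemize}
\item[(a)] For $p\in(2,2^*)$ and $\alpha$ large, no ground state is radial.
\item[(b)] For any $\alpha>0$ and $p$ near $2^*$, there are two non-radial
local minima.
\item[(c)] For $\alpha$ large and $p$ near $2^*$, a mountain-pass level is
attained by a third non-radial solution.
\end{itemize}
Their proof of (b) and (c) rests on a concentration--compactness analysis and on
estimates for truncated Aubin--Talenti functions, both adapted from
\cite{caopeng}. Tai and Wang \cite{taiwang} later gave analogous results for the
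$q$-Laplacian.

\medskip

We prove (a), (b) and (c) without either tool. Section~\ref{sec:alpha} derives
(a) from a pointwise bound on radial functions and one rescaled test function.

Section~\ref{sec:min} contains the main step. The weight alone forces a function
of low energy to keep its mass near $\partial\Omega$. By Hardy's inequality,
such a function can be cut along the sphere $|x|=2$ at almost no cost, and then
concavity makes it expensive to share the mass between the two sides. This gives
(b).

Section~\ref{sec:mp} obtains (c) from the same barrier. In fact the conclusions
of (b) and (c) hold for large $\alpha$ uniformly in $p\in[p_0,2^*)$, for
\emph{any} $p_0>2$. We have not found this extension in the literature.
Section~\ref{sec:ground}, which is not needed for (a)--(c), recovers the
concentration properties of ground states stated in \cite{CST}.

Several ideas are borrowed. The overall plan, to minimize on each side of a
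barrier and then cross it by a mountain pass, is that of \cite{CST}. The test
function of Lemma~\ref{lem:m} comes from \cite{ssw}. The use of concavity to
exclude splitting is due to Lions \cite{PLL}, and it appears for ground states
in \cite[Section~5]{CST}. Logarithmic cut-offs are classical. The simplification
comes from Lemmas~\ref{lem:low} and~\ref{lem:cut}, and from defining the barrier
by the weighted mass rather than by the Dirichlet energy, so that the constraints
pass to weak limits. No result of \cite{CST} or \cite{caopeng} is used.

\section{Symmetry breaking for large $\alpha$}\label{sec:alpha}

Let $d(x)=1-\bigl||x|-2\bigr|$ be the distance from $\partial\Omega$, so that
$\Psi_\alpha=(1-d)^\alpha$, and let
\[
\Omega^-=\{1<|x|<2\},\qquad \Omega^+=\{2<|x|<3\}.
\]
For $u\in H_0^1(\Omega)$ we write $\|u\|=\|\nabla u\|_{L^2(\Omega)}$ and
\[
A_\pm(u)=\int_{\Omega^\pm}\Psi_\alpha|u|^p\,dx,\qquad A=A_++A_-,\qquad
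R(u)=\frac{\|u\|^2}{A(u)^{2/p}}\quad(u\neq0).
\]
The infima of the Rayleigh quotient $R$ over all functions, over radial
functions and over $H_0^1(\Omega^\pm)$ are denoted by $S_{\alpha,p}$, $\Srad$
and $m_\pm$. We put
\[
m=\max\{m_+,m_-\}\geq S_{\alpha,p}.
\]
By Rellich's theorem these infima are attained, and since $R(|u|)=R(u)$ the
minimizers can be taken nonnegative. Minimizers for $S_{\alpha,p}$ are called
\emph{ground states}. By elliptic regularity and the strong maximum principle, a
nonnegative critical point of $R$ is positive, and a multiple of it solves
\eqref{eq:P}. The same holds for a nonnegative minimizer for $\Srad$, so
\eqref{eq:P} always has a radial solution.

The letter $C$ denotes positive constants that depend only on $N$. If $S$ is the
best Sobolev constant, the inequalities of H\"older and Sobolev give
\begin{equation}\label{eq:sob}
A(u)\leq\int_\Omega|u|^p\,dx\leq|\Omega|^{1-p/2^*}\|u\|_{L^{2^*}}^p
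\leq|\Omega|^{1-p/2^*}\bigl(\|u\|^2/S\bigr)^{p/2}.
\end{equation}

We first bound the radial level from below.

\begin{proposition}\label{prop:rad}
We have $(\Srad)^{p/2}\geq C^{-1}\alpha^{1+p/2}$.
\end{proposition}

\begin{proof}
Let $u$ be radial. Integrating $u'$ from the nearer endpoint of $[1,3]$ and
using the Cauchy--Schwarz inequality, we get
\begin{equation}\label{eq:point}
u(x)^2\leq d(x)\int_1^3u'(r)^2\,dr\leq C\,d(x)\|u\|^2.
\end{equation}
Since $\Psi_\alpha\leq e^{-\alpha d}$, it follows that
\[
A(u)\leq C\|u\|^p\int_0^\infty s^{p/2}e^{-\alpha s}\,ds
\leq C\alpha^{-1-p/2}\|u\|^p.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:m}
The levels $m_\pm$ have the following properties:
\begin{itemize}
\item[i)] $m^{p/2}\leq C\alpha^2$ for $\alpha\geq4$;
\item[ii)] $\limsup_{p\to2^*}m\leq S$ for each fixed $\alpha>0$;
\item[iii)] $9^{-N}\leq m_+/m_-\leq9^N$.
\end{itemize}
\end{lemma}

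\begin{proof}
Let $\varphi\neq0$ be smooth with compact support in the unit ball, and let
$0<\rho\leq1/4$. Each of $\Omega^\pm$ contains a ball $B(x_\pm,\rho)$ tangent to
$\partial\Omega$, on which $\Psi_\alpha\geq(1-2\rho)^\alpha$. Testing with
$\varphi((x-x_\pm)/\rho)$ gives
\[
m^{p/2}\leq(1-2\rho)^{-\alpha}\,\rho^{(N-2)p/2-N}\,
\frac{\|\nabla\varphi\|_{L^2}^p}{\|\varphi\|_{L^p}^p}.
\]
For i), fix $\varphi$, take $\rho=1/\alpha$ and note that $N-(N-2)p/2\leq2$.
For ii), let $p\to2^*$, so that the exponent of $\rho$ tends to $0$. Then let
$\rho\to0$ and take the infimum over $\varphi$. By scale invariance, the infimum
of $\|\nabla\varphi\|_{L^2}^2/\|\varphi\|_{L^{2^*}}^2$ is $S$.

For iii), consider the involution $T(x)=(4-|x|)x/|x|$, which exchanges
$\Omega^+$ and $\Omega^-$ and preserves $\Psi_\alpha$. The singular values of
$DT$ are $1$ and, $N-1$ times, $(4-|x|)/|x|\in[1/3,3]$. Thus
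$\|u\circ T\|^2\leq3^{N+1}\|u\|^2$ and $A(u\circ T)\geq3^{1-N}A(u)$, whence
$R(u\circ T)\leq9^NR(u)$.
\end{proof}

These two estimates already give (a).

\begin{theorem}\label{thm:a}
Let $p_0\in(2,2^*)$. As $\alpha\to\infty$, we have $\Srad/m\to\infty$ uniformly
in $p\in[p_0,2^*)$. In particular, for large $\alpha$ no ground state is radial,
and \eqref{eq:P} has at least two solutions.
\end{theorem}

\begin{proof}
For $\alpha\geq4$, Proposition~\ref{prop:rad} and Lemma~\ref{lem:m}\,i) give
$(\Srad/m)^{p/2}\geq C^{-1}\alpha^{p_0/2-1}$. Recall that $S_{\alpha,p}\leq m$.
\end{proof}

\section{Two non-radial local minima}\label{sec:min}

We treat two ranges of parameters together:
\begin{itemize}
\item[(I)] $p_0\in(2,2^*)$ is fixed, $p_0\leq p<2^*$, and $\alpha$ is large
enough, depending only on $N$ and $p_0$;
\item[(II)] $\alpha>0$ is fixed, and $p$ is close enough to $2^*$, depending only
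on $N$ and $\alpha$.
\end{itemize}
Statement (b) is case (II) of the next theorem.

\begin{theorem}\label{thm:b}
In each of the ranges {\rm(I)} and {\rm(II)}, the quotient $R$ has two positive
non-radial local minimizers $u_+$ and $u_-$, with $R(u_\pm)\leq m$. Neither is a
multiple of a rotation of the other. Moreover, no ground state is radial.
\end{theorem}

The idea is to prescribe how the mass $A(u)$ is divided between $\Omega^+$ and
$\Omega^-$. For a suitable proportion this constraint keeps $R$ above $m$, and
there is then a local minimizer on each side of it.

Limits will be taken along sequences $(\alpha_n,p_n)$ with $p_n\in[p_0,2^*)$.
Such a sequence is \emph{of type} (I) if $\alpha_n\to\infty$, and \emph{of type}
(II) if $\alpha_n=\alpha$ and $p_n\to2^*$; in the second case the value of
$p_0>2$ is immaterial. A statement that holds eventually along all sequences of
one type holds in the corresponding range. We omit the index $n$, and we call a
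sequence of functions $u=u_n\in H_0^1(\Omega)$ \emph{low} if
\[
A(u)=1\qquad\text{and}\qquad\|u\|^2\leq(1+o(1))\,m .
\]

\begin{lemma}\label{lem:low}
Let $u$ be a low sequence. Then
\begin{equation}\label{eq:mass}
\int_{\{d>\delta\}}\Psi_\alpha|u|^p\,dx\to0\qquad
\text{for every $\delta\in(0,1)$},
\end{equation}
and $u$ is eventually non-radial.
\end{lemma}

\begin{proof}
\emph{Type} (I). By \eqref{eq:sob} and Lemma~\ref{lem:m}\,i), the integral in
\eqref{eq:mass} is eventually at most $C(1-\delta)^\alpha\alpha^2$, which tends
to $0$. The last assertion follows from Theorem~\ref{thm:a}.

\emph{Type} (II). By \eqref{eq:sob} and Lemma~\ref{lem:m}\,ii),
$\int_\Omega|u|^p\,dx\leq1+o(1)$. Subtracting $A(u)=1$, we obtain
\begin{equation}\label{eq:defect}
\int_\Omega(1-\Psi_\alpha)|u|^p\,dx\to0.
\end{equation}
On $\{d>\delta\}$ we have $1-\Psi_\alpha\geq1-(1-\delta)^\alpha>0$, and
\eqref{eq:mass} follows. If $u$ were radial along a subsequence, then $|u|\leq C$
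by \eqref{eq:point} and Lemma~\ref{lem:m}\,ii). Hence \eqref{eq:mass} would give
$1=A(u)\leq C\delta+o(1)$, which is false for small $\delta$.
\end{proof}

For $\delta\in(0,1)$ we introduce the Lipschitz function
\[
\chi=\min\Bigl\{1,\frac{\log d}{\log\delta}\Bigr\}.
\]
It takes values in $[0,1]$, equals $1$ on $\{d\leq\delta\}$ and vanishes on the
sphere $|x|=2$.

\begin{lemma}\label{lem:cut}
For all $\alpha$, $p$, $\delta$ and all $u\in H_0^1(\Omega)$,
\begin{equation}\label{eq:cut}
m_+A_+(\chi u)^{2/p}+m_-A_-(\chi u)^{2/p}\leq\|\chi u\|^2
\leq\Bigl(1+\frac{C}{|\log\delta|}\Bigr)^2\|u\|^2.
\end{equation}
\end{lemma}

\begin{proof}
The restrictions of $\chi u$ to $\Omega^\pm$ belong to $H_0^1(\Omega^\pm)$, which
gives the first inequality. Hardy's inequality states that
$\int_0^1f^2s^{-2}\,ds\leq4\int_0^1(f')^2\,ds$ if $f(0)=0$. We apply it along the
radii of $\Omega^\pm$, starting from $\partial\Omega$. Since $1\leq|x|\leq3$, we
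get $\|u/d\|_{L^2}\leq C\|u\|$. As $|\nabla\chi|\leq1/(d\,|\log\delta|)$,
\begin{equation}\label{eq:hardy}
\|u\nabla\chi\|_{L^2}\leq C\|u\|/|\log\delta|,
\end{equation}
and the second inequality follows from the triangle inequality.
\end{proof}

We now choose the proportion. Set
\[
q=\frac{p}{p-2},\qquad M=(m_+^q+m_-^q)^{1/q},\qquad
\theta_\pm=\Bigl(\frac{m_\pm}{M}\Bigr)^q.
\]
Then $\theta_++\theta_-=1$. Since $1/q+2/p=1$, we have
$m_\pm\theta_\pm^{2/p}=M\theta_\pm$. Writing $q_0=p_0/(p_0-2)\geq q$ and using
Lemma~\ref{lem:m}\,iii), we find
\begin{equation}\label{eq:M}
m_+\theta_+^{2/p}+m_-\theta_-^{2/p}=M\geq\kappa m,\qquad
\kappa=(1+9^{-Nq_0})^{1/q_0}>1.
\end{equation}
The barrier is the set
\[
\Sigma=\{u\in H_0^1(\Omega)\setminus\{0\}\mid A_+(u)=\theta_+A(u)\}.
\]

\begin{proposition}\label{prop:barrier}
In each of the ranges {\rm(I)} and {\rm(II)} there is $\sigma\in(0,1)$ such that,
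throughout the range,
\[
R\geq(1+\sigma)m\quad\text{on $\Sigma$}.
\]
\end{proposition}

\begin{proof}
Otherwise there is a low sequence $u\in\Sigma$, of type (I) or (II). Fix
$\delta$. Since $A_\pm(u)=\theta_\pm$, \eqref{eq:mass} gives
$A_\pm(\chi u)=\theta_\pm-o(1)$. The functions $t\mapsto t^{2/p}$, $2<p<2^*$, are
equicontinuous on $[0,1]$, so the left-hand side of \eqref{eq:cut} equals
$M-o(m)$. Dividing \eqref{eq:cut} by $m$ and using \eqref{eq:M}, we get in the
limit
\[
\kappa\leq\bigl(1+C/|\log\delta|\bigr)^2.
\]
This is false for small $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:b}]
For each sign, minimize $\|u\|^2$ on the set
\[
\{u\in H_0^1(\Omega)\mid A(u)=1,\ A_\pm(u)\geq\theta_\pm\}.
\]
This set is sequentially weakly closed by Rellich's theorem. So there is a
minimizer $u_\pm$, which we may take nonnegative. The set contains every
$u\in H_0^1(\Omega^\pm)$ with $A(u)=1$, hence $R(u_\pm)\leq m_\pm\leq m$. By
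Proposition~\ref{prop:barrier}, $u_\pm\notin\Sigma$. Therefore $u_\pm$ belongs to
the open cone
\[
\Lambda_\pm=\{u\in H_0^1(\Omega)\mid A_\pm(u)>\theta_\pm A(u)\}
\]
and minimizes $R$ there. In particular it is a critical point, and so it is
positive. The cones $\Lambda_+$ and $\Lambda_-$ are disjoint, and invariant under
rotations and nonzero scalings. Finally, the functions $u_\pm$ and the normalized
ground states form low sequences, so they are non-radial by Lemma~\ref{lem:low}.
\end{proof}

\section{A third non-radial solution}\label{sec:mp}

In this section the parameters lie in the range (I). Choose any nonnegative
functions $e_\pm\in H_0^1(\Omega^\pm)\setminus\{0\}$ with
\begin{equation}\label{eq:ends}
R(e_\pm)<(1+\sigma)m,
\end{equation}
for instance minimizers for $m_\pm$. Let $\Gamma$ be the set of continuous paths
from $e_-$ to $e_+$ in $H_0^1(\Omega)\setminus\{0\}$, and let
\[
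\beta=\inf_{\gamma\in\Gamma}\max_{t\in[0,1]}R(\gamma(t)).
\]

\begin{lemma}\label{lem:beta}
We have $(1+\sigma)m\leq\beta\leq4m$.
\end{lemma}

\begin{proof}
Along any $\gamma\in\Gamma$ the ratio $A_+/A$ runs from $0$ to $1$. So $\gamma$
meets $\Sigma$, and Proposition~\ref{prop:barrier} gives the lower bound. Since
$e_+e_-=0$, we have $R((1-t)e_-+te_+)\leq R(e_-)+R(e_+)\leq4m$ for $t\in[0,1]$.
\end{proof}

We use the standard deformation lemma in the following form (see
\cite[Section~II.3]{st}; the Palais--Smale condition is needed only at the level
considered).

\smallskip
\emph{Let $X$ be the unit sphere of a Hilbert space, and let $F\in C^1(X)$
satisfy the Palais--Smale condition at the level $c$. Let $\bar\varepsilon>0$,
and let $U\subset X$ be an open set, possibly empty, containing all critical
points at that level. Then there are $\varepsilon\in(0,\bar\varepsilon)$ and a
continuous map $\eta\colon X\to X$ which fixes the points where
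$|F-c|\geq\bar\varepsilon$ and sends $\{F\leq c+\varepsilon\}$ into
$\{F\leq c-\varepsilon\}\cup U$.}
\smallskip

The next theorem contains (c). The argument that excludes a local minimizer goes
back to Hofer \cite{hofer} and to Pucci and Serrin \cite{PS}.

\begin{theorem}\label{thm:c}
For every $p_0\in(2,2^*)$ there is $\bar\alpha$ such that, for all
$\alpha\geq\bar\alpha$ and $p\in[p_0,2^*)$, the level $\beta$ is attained by a
positive non-radial critical point $w$ of $R$ which is not a local minimizer.
Consequently \eqref{eq:P} has at least four solutions, three of which are
non-radial.
\end{theorem}

\begin{proof}
Let $X$ be the unit sphere of $H_0^1(\Omega)$. We may assume that $e_\pm\in X$.
On $X$ consider the $C^1$ functional $F(u)=-A(\max\{u,0\})$. Then
$F\geq-R^{-p/2}$, with equality on nonnegative functions. Replacing a path
$\gamma$ by $|\gamma|/\|\gamma\|$ does not change $R$. So the minimax level of
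$F$ over paths from $e_-$ to $e_+$ in $X$ is $c=-\beta^{-p/2}<0$. By
\eqref{eq:ends} and Lemma~\ref{lem:beta}, $F(e_\pm)<c$.

The gradient of $F$ on $X$ is $-p\,(K(u)+F(u)u)$, where
\[
K(u)=(-\Delta)^{-1}\bigl(\Psi_\alpha\max\{u,0\}^{p-1}\bigr).
\]
The map $K$ is compact because $p<2^*$. As $c\neq0$, the Palais--Smale condition
holds at the level $c$.

Suppose that every critical point at the level $c$, if there is any, is a local
minimizer of $F$. Apply the deformation lemma with $U$ the interior of
$\{F\geq c\}$ and $\bar\varepsilon=c-\max F(e_\pm)$. Take a path from $e_-$ to
$e_+$ on which $F\leq c+\varepsilon$. Its image under $\eta$ has the same
endpoints and lies in the union of the disjoint open sets $\{F<c\}$ and $U$.
Being connected, it lies in $\{F<c\}$, which contradicts the definition of $c$.

So $F$ has a critical point $w$ at the level $c$ which is not a local minimizer.
Since $w=K(w)/|c|\geq0$, it is a positive critical point of $R$ with
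$R(w)=\beta$. It is not a local minimizer of $R$, because $F(v)<c$ implies
$R(v)<\beta$. For large $\alpha$, Lemma~\ref{lem:beta} and Theorem~\ref{thm:a}
give
\[
R(u_\pm)\leq m<R(w)\leq4m<\Srad .
\]
Hence $w$ is non-radial and is not a multiple of $u_\pm$. The fourth solution is
the radial one.
\end{proof}

\begin{remark}
In \cite{CST} the endpoints are truncated Aubin--Talenti functions supported in
$\Omega^\pm$. For a given $\alpha$, they are chosen so that their quotients are
as close to $S$ as desired when $p$ is near $2^*$. Since
$\liminf_{p\to2^*}m\geq S$ by \eqref{eq:sob}, such endpoints satisfy
\eqref{eq:ends}. Thus Theorem~\ref{thm:c} applies in particular to the
mountain-pass level of \cite{CST}.
\end{remark}

\section{Concentration of the ground states}\label{sec:ground}

The lemmas of Section~\ref{sec:min} also locate the ground states. The proof of
ii) below ends with a well-known argument of Lions \cite{PLL}.

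\begin{proposition}
Let $u$ be a sequence of ground states with $A(u)=1$. Along a subsequence, the
following hold.
\begin{itemize}
\item[i)] For a sequence of either type, there is a sign for which
$A_\pm(u)\to0$ and $\int_{\Omega^\pm}|\nabla u|^2\,dx=o(\|u\|^2)$.
\item[ii)] For a sequence of type {\rm(II)}, there is $x_0\in\partial\Omega$ such
that $|\nabla u|^2\rightharpoonup S\delta_{x_0}$ and
$|u|^{2^*}\rightharpoonup\delta_{x_0}$ as measures on $\overline\Omega$.
\end{itemize}
\end{proposition}

\begin{proof}
i) The sequence is low and $m_\pm\geq\|u\|^2$. So \eqref{eq:mass} and
\eqref{eq:cut}, with $\delta$ arbitrarily small, give
$A_+(u)^{2/p}+A_-(u)^{2/p}\leq1+o(1)$. As $2/p\leq2/p_0<1$, one of the two masses
tends to $0$ along a subsequence, say $A_-(u)$. Then $A_+(\chi u)\to1$, and by
\eqref{eq:hardy}
\[
(1-o(1))\|u\|\leq\|\nabla(\chi u)\|_{L^2(\Omega^+)}
\leq\|\nabla u\|_{L^2(\Omega^+)}+C\|u\|/|\log\delta|.
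\]
Letting $\delta\to0$ proves the claim.

ii) By \eqref{eq:sob} and Lemma~\ref{lem:m}\,ii), $\|u\|^2\to S$ and
$\|u\|_{L^{2^*}}\to1$. So, along a subsequence, $|\nabla u|^2\rightharpoonup\mu$
and $|u|^{2^*}\rightharpoonup\nu$, where $\mu$ and $\nu$ have masses $S$ and $1$.
Also $u\to0$ in $L^2(\Omega)$: use \eqref{eq:defect} on $\{d>\delta\}$ and Hardy's
inequality on $\{d\leq\delta\}$. Sobolev's inequality for $\zeta u$, with $\zeta$
smooth, therefore gives $S(\int|\zeta|^{2^*}d\nu)^{2/2^*}\leq\int\zeta^2\,d\mu$.
By approximation, $S\nu(E)^{2/2^*}\leq\mu(E)$ for all Borel sets $E$. Adding
these inequalities for $E$ and its complement shows that $\nu(E)\in\{0,1\}$. Thus
$\nu=\delta_{x_0}$ and $\mu=S\delta_{x_0}$ for some $x_0\in\overline\Omega$. If
$d(x_0)>\delta>0$, H\"older's inequality would give
$\int_{\{d\leq\delta\}}|u|^p\,dx\to0$, contradicting \eqref{eq:mass} and
$A(u)=1$.
\end{proof}

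\end{document}
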